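\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{\bf Convergence of a Deterministic Particle Method\\
to the Entropy Solution of the Relativistic Heat Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a deterministic particle approximation of the relativistic heat equation, and of other flux-limited diffusion equations, in any space dimension $d$. The velocities of $N$ particles are computed from an average of their empirical measure at scale $\ve$, with an exponentially decaying kernel. For initial positions sampled independently from any bounded, compactly supported density, we prove convergence to the entropy solution as $\ve\to0$ and $N\ve^{d+2}\to\infty$. Vacuum and jumps are allowed, and the $L^1$ error is estimated explicitly. For the associated nonlocal equation with BV data, the error is $O(\sqrt\ve)$ uniformly in time.
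\end{abstract}

\section{Introduction}

Let $u=u(t,x)\ge0$ be a density on $\R^d$ which evolves by the flux-limited diffusion equation
\begin{equation}\label{FL}
u_t=\dv\Big(u\,a\Big(\frac{\nabla u}{u}\Big)\Big),\qquad u(0,x)=\bar u(x).
\end{equation}
The map $a$ is bounded, so that mass travels with finite speed. The main example is the relativistic heat equation of Rosenau \cite{Ro} and Brenier \cite{Br},
\begin{equation}\label{RH}
u_t=\nu\,\dv\bigg(\frac{u\,\nabla u}{\sqrt{u^2+\nu^2c^{-2}|\nabla u|^2}}\bigg).
\end{equation}
Writing $E(u)\doteq\int u\log u\,dx$, our hypotheses are the following.
\begin{itemize}
\item[{\bf (A1)}] {\it One has $a(p)=\alpha(|p|)\,p/|p|$, where $\alpha\in C^1([0,\infty))$ satisfies
$$\alpha(0)=0,\qquad 0\le\alpha'\le\nu,\qquad \lim_{r\to\infty}\alpha(r)=c\in(0,\infty).$$}
\item[{\bf (A2)}] {\it The datum $\bar u$ is a probability density supported in the closed ball $B_R$, with $E(\bar u)<\infty$.}
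\end{itemize}
Besides \eqref{RH}, this covers two standard limiters of radiation transport: that of Wilson, $\alpha(r)=r/(1+r)$, and that of Levermore and Pomraning \cite{LP}, $\alpha(r)=\coth r-1/r$.

Solutions of \eqref{FL} can have jumps. We split the spatial derivative of a BV function as $Du=\nabla u\,dx+D^su$. The flux in \eqref{FL} is computed from the absolutely continuous part, and $\nabla u/u$ is set to zero where $u=0$. Distributional solutions are not unique. For example, a multiple of the characteristic function of a ball is a stationary one, whereas the physical front advances with speed $c$ \cite{ACMM}.

The admissible solution is selected by entropy conditions. Call {\it truncation} a function $T(s)=\min\{\max\{s,s_1\},s_2\}-\ell$, with $0<s_1<s_2$ and $\ell\le s_1$. A bounded function $0\le u\in C([0,\infty);L^1)$ is an {\it entropy solution} if the total variation in $x$ of every $T(u)$ is locally integrable in time, \eqref{FL} holds in the sense of distributions, and
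\begin{equation}\label{EC}
\eta(u)_t-\dv\Big(\beta(u)\,u\,a\Big(\frac{\nabla u}{u}\Big)\Big)
+a\Big(\frac{\nabla u}{u}\Big)\cdot\nabla\Theta(u)+c\,|D^s\Theta(u)|\le0
\end{equation}
for every product $\beta=ST$ of two truncations. Here
\begin{equation}\label{etaTheta}
\eta(s)\doteq\int_0^s\beta(r)\,dr,\qquad\Theta(s)\doteq\int_0^s r\beta'(r)\,dr.
\end{equation}
This is the notion of Andreu, Caselles and Maz\'on \cite{ACM}, in the form of \cite[Definition 2.2]{GMP}. There the last two terms of \eqref{EC} appear as $h_S(u,DT(u))+h_T(u,DS(u))$, according to the splitting $\beta'=ST'+TS'$. The two expressions agree by the coarea formula.

We wish to obtain this solution from a system of ODEs, by the diffusion velocity method of Degond and Mustieles \cite{DM}. Let $G$ be the integrable fundamental solution of $1-\Delta$ on $\R^d$. When $d=1$, this is $\frac12e^{-|x|}$. Fix an even probability density $\phi\in C_c^\infty$ supported in $B_1$, and set $K\doteq G*\phi$. Rescaled kernels are written $K_\ve(x)=\ve^{-d}K(x/\ve)$, and similarly $\phi_\ve$, $G_\ve$. To a probability measure $\mu$ we associate the velocity field
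\begin{equation}\label{V}
V[\mu]\doteq-\phi_\ve*a\Big(\frac{\nabla q}{q}\Big),\qquad q\doteq K_\ve*\mu.
\end{equation}
The particle system is
\begin{equation}\label{PS}
\dot X_i=V[\mu^N](X_i),\qquad \mu^N\doteq\frac1N\sum_{j=1}^N\delta_{X_j},\qquad i=1,\dots,N.
\end{equation}
The initial positions are independent, with density $\bar u$. No other randomness is present, and no particle moves faster than $c$. The mean field version of \eqref{PS} is the nonlocal equation
\begin{equation}\label{NL}
f_t+\dv\big(f\,V[f]\big)=0,\qquad f(0)=\bar u.
\end{equation}

The relevant known results can be summarized as follows.
\begin{itemize}
\item[(a)] For every nonnegative $\bar u\in L^1\cap L^\infty$, equation \eqref{RH} has exactly one entropy solution \cite{ACM}. For data bounded above and away from zero on a bounded domain, McCann and Puel \cite{MP} constructed the solution by a variational time discretization. Lagrangian schemes were studied in one space dimension in \cite{CCM,SJ}.
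\item[(b)] When the velocity is linear in the gradient, as for the heat and porous medium equations, convergent nonlocal and particle approximations are available \cite{CCP,CESW,CJT,DGW}. Closest to \eqref{V} is the work of Agazzi, Bruno, Pasqualotto and Rigollet \cite{ABPR} on the velocity $-\nabla\log(G_\ve*\mu)$. For smooth positive data on a closed manifold, they prove convergence of the nonlocal equation to the heat flow with rate $\ve^2$. They obtain the particle limit on the circle.
\end{itemize}

To our knowledge, convergence of a deterministic particle method for \eqref{RH} has remained open in dimension $d\ge2$. The velocity is a nonlinear function of the gradient, and there is no smooth positive solution to compare with. Moreover, it is not enough to show that the limit is a weak solution. The theorem below settles the problem for the system \eqref{PS}.

The limit will be identified by one scalar inequality. Let $u\in C([0,\infty);L^1)$ be a curve of probability densities with locally bounded first moment. We call it a {\it dissipative solution} if $u(t)\in BV$ for a.e.~$t$, \eqref{FL} holds in the sense of distributions, and for all $t\ge0$
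\begin{equation}\label{DS}
E(u(t))+\int_0^t\bigg\{\int a\Big(\frac{\nabla u}{u}\Big)\cdot\nabla u\,dx+c\,|D^su|(\R^d)\bigg\}\,d\tau\le E(\bar u).
\end{equation}
Errors will be measured by the quantities
\begin{equation}\label{sigma}
\omega(\ve)\doteq2\Big[E(\bar u)-E\Big(\frac{\bar u+K_\ve*\bar u}{2}\Big)\Big],\qquad
\sigma\doteq\bigg(\omega(\ve)+\frac{(1+\nu t)(1+R+ct)^d}{N\ve^{d+2}}\bigg)^{1/2}.
\end{equation}

\medskip
\noindent{\bf Theorem.} {\it Under the assumptions {\bf (A1)}--{\bf (A2)}, the problem \eqref{FL} has exactly one dissipative solution $u$. There is a constant $C$, depending only on $d$ and $\phi$, such that the following holds for all $t\ge0$, $0<\ve\le1$ and $N\ge1$.
\begin{itemize}
\item[(i)] The solution $f$ of the nonlocal equation \eqref{NL} satisfies
$$\|f(t)-u(t)\|_{L^1}\le C\sqrt{\omega(\ve)}.$$
\item[(ii)] For the particle system \eqref{PS}, let $F_k(t)$ be the joint density of $X_1(t),\dots,X_k(t)$, with $1\le k\le N$. Then
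$$\EE\,\|K_\ve*\mu^N(t)-u(t)\|_{L^1}\le C\sigma,\qquad \|F_k(t)-u(t)^{\otimes k}\|_{L^1}\le Ck\,\sigma.$$
\item[(iii)] One has $\omega(\ve)\to0$ as $\ve\to0$. If $\bar u\in BV$, then $\omega(\ve)\le C\ve\,|D\bar u|(\R^d)$. If $\sqrt{\bar u}\in H^1$, then $\omega(\ve)\le C\ve^2\|\nabla\sqrt{\bar u}\|_{L^2}^2$.
\item[(iv)] If $\bar u$ is bounded, then $u$ is an entropy solution. In particular, for the relativistic heat equation \eqref{RH} it is the unique entropy solution of \cite{ACM}.
\end{itemize}}
\medskip

Thus the particles converge, and chaos propagates in total variation, whenever $\ve\to0$ and $N\ve^{d+2}\to\infty$. For BV data, the choice $\ve=N^{-1/(d+3)}$ gives an error $O(N^{-1/(2d+6)})$ on bounded time intervals. If $\sqrt{\bar u}\in H^1$, the choice $\ve=N^{-1/(d+4)}$ gives $O(N^{-1/(d+4)})$. We do not claim that these rates, or the relation between $N$ and $\ve$, are optimal. The proof depends on the particular kernel $G$ and on the homogeneity of the flux in $(u,\nabla u)$.

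Several ingredients come from earlier work. Inverting an exponential kernel by a differential operator, so that the production of one entropy acquires a sign, is a technique of Bressan and Shen \cite{BS} for a one-dimensional traffic model. That a single entropy can imply all the others was shown for convex scalar conservation laws in \cite{Pa,DLOW}. We rewrite \eqref{DS} in the energy-dissipation form of De Giorgi (see \cite{AGS}), and step 3 below is a quantitative version of Gigli's convexity argument for uniqueness of the heat flow \cite{Gi}. The joint entropy of a deterministic particle system was used in \cite{BBG} for Stein variational gradient descent. It was applied to velocities of the form $\nabla\log q$ in \cite{Bal}, where a self-interaction term of order $1/(N\ve^{d+2})$ also appears. The bounds in \cite{Bal} are conditional on regularity along the flow. Here the inequality \eqref{key} makes such assumptions unnecessary.

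A survey of flux-limited diffusion is given in \cite{CCCSS}. The facts we use about BV functions and relative entropy can be found in \cite{AFP} and \cite{BLM}.

\section{Proof of the theorem}

We write $\|\cdot\|$ for the $L^1$ norm and $\KL(g|h)=\int g\log(g/h)$ for the relative entropy of two probability densities. Pinsker's inequality reads $\|g-h\|^2\le2\KL(g|h)$. Constants denoted by $C$ depend only on $d$ and $\phi$.

\medskip
\noindent{\bf 1.} We begin with some properties of the kernel and of the functionals involved. The function $G$ is an even, positive probability density, continuous away from the origin, and asymptotic to a multiple of $|x|^{(1-d)/2}e^{-|x|}$ at infinity. Hence $G(x-y)$ is comparable to $G(x)$ for $|x|\ge2$, $|y|\le1$. Since $K$ is smooth and positive, and $D^jK=G*D^j\phi$, it follows that
\begin{equation}\label{K}
K(x)\le Ce^{-|x|/2},\qquad |D^jK|\le C\,K\quad(j=1,2,3).
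\end{equation}
Consequently, for every probability measure $\mu$ and every $\delta>0$,
\begin{equation}\label{Kmu}
|D^j(K_\delta*\mu)|\le C\delta^{-j}\,K_\delta*\mu\qquad(j=1,2,3).
\end{equation}
In particular, $\log(K_\delta*\mu)$ is Lipschitz continuous.

By {\bf (A1)}, the map $a$ is $C^1$, with $|a|\le c$ and $|Da|\le\nu$. It is the gradient of the convex function $H(p)\doteq\int_0^{|p|}\alpha(r)\,dr$. Let $L$ be the Legendre transform of $H$. Both functions are even and nonnegative, $L$ is lower semicontinuous, and
\begin{equation}\label{Young}
L(v)+H(p)+v\cdot p\ge0,\qquad\hbox{with equality if and only if } v=-a(p).
\end{equation}
The function $\Phi(s,\xi)\doteq sH(\xi/s)$, extended by $\Phi(0,\xi)=c|\xi|$, is convex, lower semicontinuous and positively homogeneous of degree one on $\{s\ge0\}$. For $0\le u\in BV$, set
$$I(u)\doteq\int\Phi(u,\nabla u)\,dx+c\,|D^su|(\R^d),$$
and let $I(u)=+\infty$ if $u\notin BV$. Since $H(p)-\frac c2|p|$ is bounded below, the total variation of a probability density $u$ is bounded by an affine function of $I(u)$.

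Notice that $I(u)$ is the integral of $\Phi$ applied to the vector measure $(u\,dx,Du)$. By Reshetnyak's theorem \cite[Theorem 2.38]{AFP}, such integrals are lower semicontinuous under weak-$*$ convergence of measures, also in the presence of a continuous nonnegative weight. Thus $I$ is convex, translation invariant and lower semicontinuous in $L^1$.

The entropy $E$ is also convex and translation invariant. It takes values in $(-\infty,+\infty]$ on probability densities with finite first moment. It is lower semicontinuous along sequences which converge in $L^1$ with bounded first moments. Together with Jensen's inequality, this gives
\begin{equation}\label{Emoll}
E(K_\delta*u)\le E(u),\qquad\lim_{\delta\to0}E(K_\delta*u)=E(u).
\end{equation}

\medskip
\noindent{\bf 2.} By a {\it path} we mean a distributional solution $(u,v)$ of $u_t+\dv(uv)=0$ with the following properties: $u\in C([0,\infty);L^1)$ is a curve of probability densities with locally bounded first moment, $E(u(0))<\infty$, and $|v|\le c$. Its action and its defect are
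$$A_t(u,v)\doteq\int_0^t\Big\{\int uL(v)\,dx+I(u)\Big\}\,d\tau,\qquad
J_t(u,v)\doteq E(u(t))-E(u(0))+A_t(u,v).$$
By \eqref{Young}, if $u$ is a dissipative solution and $v=-a(\nabla u/u)$, then \eqref{DS} says precisely that $J_t(u,v)\le0$.

Any path can be mollified, by setting
\begin{equation}\label{moll}
u^\delta\doteq K_\delta*u,\qquad v^\delta\doteq\frac{K_\delta*(uv)}{u^\delta}.
\end{equation}
This is again a path, and Jensen's inequality yields
\begin{equation}\label{Jensen}
\int u^\delta L(v^\delta)\,dx\le\int uL(v)\,dx,\qquad I(u^\delta)\le I(u).
\end{equation}
By \eqref{K}, both $|\nabla u^\delta|$ and $|u^\delta_t|=|\dv(u^\delta v^\delta)|$ are bounded by a multiple of $u^\delta$. Moreover, $|\log u^\delta|$ is bounded by a multiple of $1+|x|$, locally uniformly in time. We can therefore differentiate under the integral and integrate by parts, obtaining
$$E(u^\delta(t))-E(u^\delta(0))=\int_0^t\!\!\int v^\delta\cdot\nabla u^\delta\,dx\,d\tau.$$
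Consider the function
\begin{equation}\label{gap}
\Gamma_\delta\doteq u^\delta L(v^\delta)+\Phi(u^\delta,\nabla u^\delta)+v^\delta\cdot\nabla u^\delta,
\end{equation}
which is nonnegative by \eqref{Young}. From \eqref{Emoll} and \eqref{Jensen} we deduce
$$0\le\int_0^t\!\!\int\Gamma_\delta\,dx\,d\tau=J_t(u^\delta,v^\delta)\le J_t(u,v)+E(u(0))-E(u^\delta(0)).$$
Letting $\delta\to0$, we conclude that
\begin{equation}\label{Jpos}
J_t(u,v)\ge0\qquad\hbox{for every path.}
\end{equation}

Now suppose that $J_t(u,v)\le0$ for all $t$. The same estimate then gives
\begin{equation}\label{gap0}
\lim_{\delta\to0}\int_0^t\!\!\int\Gamma_\delta\,dx\,d\tau=0.
\end{equation}
The action is finite, hence $\int_0^t|Du|(\R^d)\,d\tau<\infty$. Since $K$ has an integrable, radially decreasing majorant, the differentiation theorem for measures shows that $u^\delta\to u$, $u^\delta v^\delta\to uv$ and $\nabla u^\delta\to\nabla u$ almost everywhere. By \eqref{gap0} and Fatou's lemma, equality holds in \eqref{Young} with $p=\nabla u/u$, a.e.~on $\{u>0\}$. Therefore $v=-a(\nabla u/u)$ on this set. This proves that {\it a path with $u(0)=\bar u$ and $J_t\le0$ for all $t$ yields a dissipative solution.}

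\medskip
\noindent{\bf 3.} The defect controls the distance between two paths. For densities $u,w$ with finite entropy, set $m=(u+w)/2$ and
$$\D(u,w)\doteq E(u)+E(w)-2E(m)=\KL(u|m)+\KL(w|m).$$
Pinsker's inequality and the bound $\log s\le s-1$ imply
\begin{equation}\label{Dbounds}
\frac14\|u-w\|^2\le\D(u,w)\le\int\frac{(u-w)^2}{u+w}\,dx\le\min\Big\{\|u-w\|,\ 2\|\sqrt u-\sqrt w\|^2_{L^2}\Big\}.
\end{equation}
Let $(u,v)$ and $(w,z)$ be paths with finite defects at time $t$. Their midpoint $m$, with velocity $\tilde v=(uv+wz)/(u+w)$, is also a path. The action is convex as a function of density and flux, so that $2A_t(m,\tilde v)\le A_t(u,v)+A_t(w,z)$. By \eqref{Jpos},
$$0\le2J_t(m,\tilde v)\le J_t(u,v)+J_t(w,z)-\D(u(t),w(t))+\D(u(0),w(0)).$$
Hence
\begin{equation}\label{stab}
\frac14\|u(t)-w(t)\|^2\le\D(u(0),w(0))+J_t(u,v)+J_t(w,z).
\end{equation}
In particular, there is at most one dissipative solution.

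\medskip
\noindent{\bf 4.} The next inequality is the reason for our choice of kernel. Given a probability measure $\mu$, write
\begin{equation}\label{rqb}
\rho\doteq\phi_\ve*\mu,\qquad q\doteq K_\ve*\mu,\qquad p\doteq\frac{\nabla q}{q},\qquad b\doteq a(p).
\end{equation}
Since $q=G_\ve*\rho$, we have
\begin{equation}\label{res}
\rho=q-\ve^2\Delta q.
\end{equation}
We claim that
\begin{equation}\label{key}
\int\nabla\rho\cdot b\,dx\ \ge\ \int\rho\,L(b)\,dx+I(q).
\end{equation}
Indeed, $|p|\le C/\ve$ by \eqref{Kmu}. Hence $b$ and $L(b)=p\cdot b-H(p)$ are bounded, and
$$\Lambda(\psi)\doteq\int\big\{\nabla\psi\cdot b-\psi\,L(b)\big\}\,dx$$
is a bounded linear functional on $W^{1,1}$. As $q\in W^{3,1}$, the function $\lambda(y)\doteq\Lambda(q(\cdot+y))$ is $C^2$. By \eqref{Young} and the translation invariance of $I$,
$$\lambda(y)\le I(q(\cdot+y))=I(q)=\lambda(0).$$
Thus $\lambda$ attains its maximum at the origin, and $\Lambda(\Delta q)=\Delta\lambda(0)\le0$. By \eqref{res},
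$$\Lambda(\rho)=\Lambda(q)-\ve^2\Lambda(\Delta q)\ge I(q),$$
which is \eqref{key}. Since $V[\mu]=-\phi_\ve*b$, while $\phi$ and $L$ are even, Jensen's inequality now gives
\begin{equation}\label{key2}
\int\nabla\rho\cdot b\,dx\ \ge\ \int L(V[\mu])\,d\mu+I(K_\ve*\mu).
\end{equation}

\medskip
\noindent{\bf 5.} In this step we estimate the defect for the nonlocal equation and construct $u$. For fixed $\ve$, the field $V[\mu]$ is bounded by $c$, and its derivatives in $x$ are bounded uniformly in $\mu$. If $\mu$ is supported in a given ball, then $q$ has a positive lower bound on bounded sets, independent of $\mu$. On that ball, $V[\mu]$ is therefore a Lipschitz function of $\mu$ for the Wasserstein distance $W_1$. The usual contraction argument \cite{Do} provides a unique global solution $f$ of \eqref{NL}. It is the push-forward of $\bar u$ by the flow of $z\doteq V[f]$, and $f(t)$ is supported in $B_{R+ct}$. In particular, $(f,z)$ is a path.

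Using the notation \eqref{rqb} with $\mu=f$, Liouville's formula for the Jacobian yields
$$E(\bar u)-E(f(t))=\int_0^t\!\!\int f\,\dv z\,dx\,d\tau=\int_0^t\!\!\int\nabla\rho\cdot b\,dx\,d\tau.$$
Let $(f^\ve,z^\ve)$ be the mollification \eqref{moll} of $(f,z)$, with $\delta=\ve$. By \eqref{key2} and the first inequality in \eqref{Jensen}, the right hand side is at least $A_t(f^\ve,z^\ve)$. Therefore
\begin{equation}\label{defNL}
J_t(f^\ve,z^\ve)+\big[E(f(t))-E(f^\ve(t))\big]\le E(\bar u)-E(K_\ve*\bar u).
\end{equation}
By \eqref{Emoll}, the bracket is nonnegative and the right hand side vanishes as $\ve\to0$.

Now let $\ve$ vary, each $f^\ve$ being obtained from the solution of \eqref{NL} with the same $\ve$. By \eqref{Dbounds}, \eqref{stab} and \eqref{defNL}, this family is Cauchy in $L^1$ as $\ve\to0$, uniformly in $t$. Call $u$ its limit. Along a subsequence, $z^\ve$ converges weakly-$*$ in $L^\infty$ to some $v$ with $|v|\le c$, and then $f^\ve z^\ve\rightharpoonup uv$. The first moment of $f^\ve(t)$ is at most $R+ct+C$. Hence $(u,v)$ is a path, with $u(0)=\bar u$.

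The terms $E(f^\ve(t))$ and $\int_0^tI(f^\ve)\,d\tau$ are lower semicontinuous in this limit, by step 1 and Fatou's lemma. So is $\int_0^t\!\int f^\ve L(z^\ve)$, by Reshetnyak's theorem applied to the convex homogeneous function $(s,j)\mapsto sL(j/s)$. Finally, $E(f^\ve(0))\to E(\bar u)$. We conclude that $J_t(u,v)\le0$ for all $t$. By steps 2 and 3, $u$ is the unique dissipative solution.

\medskip
\noindent{\bf 6.} We turn to the particle system. For ${\bf x}=(x_1,\dots,x_N)$, we use the notation \eqref{rqb} with $\mu=\frac1N\sum_j\delta_{x_j}$. Then \eqref{PS} is the flow of the vector field ${\bf V}=(V_1,\dots,V_N)$, where
$$V_i({\bf x})=-\int\phi_\ve(y-x_i)\,a(p(y;{\bf x}))\,dy.$$
This field is $C^1$, with $|V_i|\le c$. The flow is thus global, and the particles remain in $B_{R+ct}$. Their joint density $F=F_N$ is symmetric and depends continuously on time, with values in $L^1$. Liouville's formula gives
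\begin{equation}\label{Liou}
E(\bar u)-\frac1N\int F(t)\log F(t)\,d{\bf x}=\int_0^t\EE\Big[\frac1N\dv{\bf V}\Big]\,d\tau.
\end{equation}
The variable $x_i$ enters $V_i$ through both $\phi_\ve$ and $p$. Accordingly,
\begin{equation}\label{divV}
\frac1N\dv{\bf V}=\int\nabla\rho\cdot b\,dy-Q,\qquad
Q\doteq\frac1N\sum_{i=1}^N\int\phi_\ve(y-x_i)\operatorname{tr}\big(Da(p)\,D_{x_i}p\big)\,dy.
\end{equation}
A direct computation, followed by \eqref{K} and the bound $|p|\le C/\ve$, shows that
$$D_{x_i}p=\frac{p\otimes\nabla K_\ve(y-x_i)-D^2K_\ve(y-x_i)}{Nq},\qquad
|D_{x_i}p|\le\frac{C}{N\ve^{d+2}\,q}.$$
By \eqref{res} and \eqref{Kmu} we have $\rho\le Cq$. Up to time $t$, the support of $\rho$ lies in $B_{1+R+ct}$. Hence
\begin{equation}\label{Q}
|Q|\le\frac{C\nu}{N\ve^{d+2}}\int\frac\rho q\,dy\le\frac{C\nu\,(1+R+ct)^d}{N\ve^{d+2}}.
\end{equation}

We now average over the initial positions. Let $f\doteq F_1$, and define $z$ by
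$$fz\doteq\int V_1F\,dx_2\cdots dx_N,$$
with $z=0$ where $f=0$. Then $(f,z)$ is a path, and $\EE\,\mu^N=f\,dx$ by symmetry. As before, let $(f^\ve,z^\ve)$ be its mollification, so that $f^\ve=\EE\,q$. By \eqref{Jensen}, Jensen's inequality and symmetry,
$$\int f^\ve L(z^\ve)\,dx\le\int fL(z)\,dx\le\EE\,L(V_1)=\EE\int L(V[\mu^N])\,d\mu^N,\qquad I(f^\ve)\le\EE\,I(q).$$
Combining these bounds with \eqref{key2} and \eqref{Liou}--\eqref{Q}, we obtain
$$A_t(f^\ve,z^\ve)\le E(\bar u)-\frac1N\int F(t)\log F(t)\,d{\bf x}+C\kappa,\qquad
\kappa\doteq\frac{\nu t\,(1+R+ct)^d}{N\ve^{d+2}}.$$
Observe that $\frac1N\int F\log F=E(f)+\frac1N\KL(F|f^{\otimes N})$. All these terms are finite, by \eqref{Liou} and the compactness of the supports. Therefore, at time $t$,
\begin{equation}\label{defPS}
J_t(f^\ve,z^\ve)+\big[E(f)-E(f^\ve)\big]+\frac1N\KL(F|f^{\otimes N})\le E(\bar u)-E(K_\ve*\bar u)+C\kappa.
\end{equation}

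\medskip
\noindent{\bf 7.} We can now prove (i) and (ii). All functions are evaluated at a fixed time $t$. By \eqref{sigma},
\begin{equation}\label{om}
\omega(\ve)=E(\bar u)-E(K_\ve*\bar u)+\D(\bar u,K_\ve*\bar u).
\end{equation}
Apply \eqref{stab} to the dissipative solution and to the path $(f^\ve,z^\ve)$. For the particle system, \eqref{defPS} gives
\begin{equation}\label{main}
\frac14\|f^\ve-u\|^2+\big[E(f)-E(f^\ve)\big]+\frac1N\KL(F|f^{\otimes N})\le\omega(\ve)+C\kappa\le C\sigma^2.
\end{equation}
Each term on the left is nonnegative. For the nonlocal equation, \eqref{defNL} shows in the same way that the first two terms add up to at most $\omega(\ve)$.

In both cases the second term allows us to remove the mollification. Writing $\tau_yf=f(\cdot-y)$, the inequalities of Pinsker and Cauchy--Schwarz give
$$E(f)-E(f^\ve)=\int K_\ve(y)\,\KL(\tau_yf|f^\ve)\,dy\ge\frac12\Big(\int K_\ve(y)\,\|\tau_yf-f^\ve\|\,dy\Big)^2.$$
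By \eqref{K} one has $K(x-y)\ge e^{-C|y|}K(x)$, hence $K\le C\,K*K$. Since $K$ is even,
\begin{align*}
\|f^\ve-f\|&\le\int K_\ve(y)\,\|\tau_yf-f\|\,dy
\le C\iint K_\ve(y)K_\ve(y')\,\|\tau_yf-\tau_{y'}f\|\,dy\,dy'\\
&\le C\int K_\ve(y)\,\|\tau_yf-f^\ve\|\,dy\le C\big[E(f)-E(f^\ve)\big]^{1/2}.
\end{align*}
This proves (i). For the particle system it proves that $\|f-u\|\le C\sigma$.

Relative entropy with respect to a product measure is superadditive. Forming $\lfloor N/k\rfloor\ge N/(2k)$ disjoint groups of $k$ particles, we deduce from \eqref{main} that $\KL(F_k|f^{\otimes k})\le Ck\sigma^2$. Hence
$$\|F_k-u^{\otimes k}\|\le\|F_k-f^{\otimes k}\|+k\|f-u\|\le Ck\,\sigma.$$

It remains to estimate $Z({\bf x})\doteq\|K_\ve*\mu^N-f^\ve\|$. Let $\EE_0$ denote expectation with respect to the product density $f^{\otimes N}$. Since $\|G_\ve\|=1$, a variance computation gives
$$\EE_0Z\le\EE_0\|\phi_\ve*(\mu^N-f)\|\le\Big(\frac{|B_{1+R+ct}|\,\|\phi_\ve\|_{L^2}^2}{N}\Big)^{1/2}\le C\sigma.$$
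Moving one particle changes $Z$ by at most $2/N$. The bounded differences inequality \cite[Chapter 6]{BLM} then yields $\log\EE_0\,e^{\theta(Z-\EE_0Z)}\le\theta^2/(2N)$ for all $\theta>0$. By the variational formula for relative entropy,
$$\EE Z\le\EE_0Z+\inf_{\theta>0}\frac1\theta\Big(\KL(F|f^{\otimes N})+\frac{\theta^2}{2N}\Big)
=\EE_0Z+\Big(\frac2N\KL(F|f^{\otimes N})\Big)^{1/2}\le C\sigma.$$
Together with the bound on $\|f^\ve-u\|$ in \eqref{main}, this proves (ii).

\medskip
\noindent{\bf 8.} Next we prove (iii). The convergence $\omega(\ve)\to0$ follows from \eqref{om}, \eqref{Emoll} and \eqref{Dbounds}. To obtain rates, set $U_s\doteq K_s*\bar u$ for $s>0$. Then
$$\partial_sU_s+\dv j_s=0,\qquad j_s(x)\doteq\int y\,K(y)\,\bar u(x-sy)\,dy.$$
The functions $j_s$ and $\partial_sU_s$ decay exponentially in $x$, while $\log U_s$ grows at most linearly. Differentiating $E(U_s)$ and recalling \eqref{Emoll}, we find
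\begin{equation}\label{Es}
E(\bar u)-E(U_\ve)\le\int_0^\ve\!\!\int|j_s|\,|\nabla\log U_s|\,dx\,ds.
\end{equation}
Since $\int yK(y)\,dy=0$, in the formula for $j_s(x)$ we may subtract from $\bar u(x-sy)$ any quantity independent of $y$.

If $\bar u\in BV$, we subtract $\bar u(x)$ and obtain $\|j_s\|\le Cs\,|D\bar u|(\R^d)$. As $|\nabla\log U_s|\le C/s$, the right hand side of \eqref{Es} is at most $C\ve\,|D\bar u|(\R^d)$. The same bound holds for $\D(\bar u,U_\ve)\le\|\bar u-U_\ve\|$.

If $h\doteq\sqrt{\bar u}\in H^1$, define
$$e_s(x)\doteq\Big(\int(1+|y|^2)\,K(y)\,|h(x-sy)-h(x)|^2\,dy\Big)^{1/2}.$$
Then $\|e_s\|_{L^2}\le Cs\|\nabla h\|_{L^2}$, and $|\sqrt{U_s}-h|\le e_s$ by Minkowski's inequality. This time we subtract $U_s(x)$. Using $|r_1^2-r_2^2|\le|r_1-r_2|^2+2r_2|r_1-r_2|$ with $r_1=h(x-sy)$ and $r_2=\sqrt{U_s(x)}$, we get $|j_s|\le C(e_s^2+e_s\sqrt{U_s})$. Convexity of the Fisher information gives $\|\nabla\sqrt{U_s}\|_{L^2}\le\|\nabla h\|_{L^2}$, and therefore
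$$\int|j_s|\,|\nabla\log U_s|\,dx\le\frac Cs\|e_s\|^2_{L^2}+C\|e_s\|_{L^2}\|\nabla\sqrt{U_s}\|_{L^2}\le Cs\,\|\nabla h\|^2_{L^2}.$$
Moreover, $\D(\bar u,U_\ve)\le2\|e_\ve\|^2_{L^2}$ by \eqref{Dbounds}. In view of \eqref{om} and \eqref{Es}, this proves (iii).

\medskip
\noindent{\bf 9.} Finally, we derive the entropy conditions \eqref{EC} from \eqref{gap0}. Let $u$ be the dissipative solution and $v=-a(\nabla u/u)$. Consider first a nondecreasing function $\beta\in C^1([0,\infty))$ which is constant for large $s$. Define $\eta,\Theta$ by \eqref{etaTheta}, and let $g(s)\doteq s\beta'(s)$. This function is continuous, bounded and nonnegative. By \eqref{gap} and the homogeneity of $\Phi$, the mollified path satisfies
\begin{equation}\label{ren}
\begin{aligned}
\eta(u^\delta)_t+\dv\big(\beta(u^\delta)\,u^\delta v^\delta\big)&=g(u^\delta)\,v^\delta\cdot\nabla u^\delta\\
&=g(u^\delta)\,\Gamma_\delta-g(u^\delta)\,u^\delta L(v^\delta)-\Phi\big(g(u^\delta)u^\delta,\nabla\Theta(u^\delta)\big).
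\end{aligned}
\end{equation}
As $\delta\to0$, the left hand side converges in the sense of distributions to $\eta(u)_t+\dv(\beta(u)uv)$. The term $g(u^\delta)\Gamma_\delta$ tends to zero by \eqref{gap0}.

Fix a test function $0\le\vp\in C_c^\infty((0,\infty)\times\R^d)$. By Fatou's lemma,
$$\liminf_{\delta\to0}\iint\vp\,g(u^\delta)\,u^\delta L(v^\delta)\,dx\,dt\ge\iint\vp\,g(u)\,uL(v)\,dx\,dt.$$
For a.e.~$t$, the measures $\big(g(u^\delta)u^\delta,\nabla\Theta(u^\delta)\big)\,dx$ are bounded and converge weakly-$*$ to $\big(g(u)u\,dx,D\Theta(u)\big)$. The chain rule in BV gives $\nabla\Theta(u)=g(u)\nabla u$. Hence Reshetnyak's theorem, followed by Fatou's lemma in time, yields
\begin{align*}
&\liminf_{\delta\to0}\iint\vp\,\Phi\big(g(u^\delta)u^\delta,\nabla\Theta(u^\delta)\big)\,dx\,dt\\
&\qquad\ge\iint\vp\,g(u)\,\Phi(u,\nabla u)\,dx\,dt+c\iint\vp\,d|D^s\Theta(u)|\,dt.
\end{align*}
By the equality case of \eqref{Young},
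$$g(u)\big[uL(v)+\Phi(u,\nabla u)\big]=a\Big(\frac{\nabla u}{u}\Big)\cdot\nabla\Theta(u).$$
This establishes \eqref{EC} for such $\beta$.

A product $\beta=ST$ of two truncations is nondecreasing, Lipschitz, piecewise $C^1$, and constant for large $s$. Choose $\beta_n\in C^1$ with $\beta_n(0)=\beta(0)$, such that $0\le\beta_n'\le\beta'$ and $\beta_n'\to\beta'$ almost everywhere. Then $\beta_n\to\beta$ uniformly. If $\Theta_n$ corresponds to $\beta_n$, the coarea formula and dominated convergence give
$$\int_0^t\big|D\big((\Theta-\Theta_n)(u)\big)\big|(\R^d)\,d\tau
=\int_0^t\!\!\int_0^\infty s\,(\beta'-\beta_n')(s)\operatorname{Per}\{u(\tau)>s\}\,ds\,d\tau\ \to\ 0.$$
Every term of \eqref{EC} thus passes to the limit, and \eqref{EC} holds for $\beta=ST$.

It remains to check that $u$ is bounded when $\bar u\le M$. Take $\beta\in C^1$ as above, vanishing on $[0,M]$ and positive on $(M,\infty)$. Since $u^\delta(0)\le M$, integrating \eqref{ren} over $[0,t]\times\R^d$ gives
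$$\int\eta(u^\delta(t))\,dx\le\|g\|_{L^\infty}\int_0^t\!\!\int\Gamma_\delta\,dx\,d\tau\ \to\ 0.$$
Therefore $u\le M$. By step 2, the total variation of $u$, and hence of each $T(u)$, is locally integrable in time. We conclude that $u$ is an entropy solution. For equation \eqref{RH}, the uniqueness result recalled in (a) identifies it with the solution of \cite{ACM}. This proves (iv).
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{ABPR} A.~Agazzi, G.~Bruno, F.~Pasqualotto and P.~Rigollet, Quantitative diffusive limits for singular nonlocal transport, arXiv:2609.11837.

\bibitem{AFP} L.~Ambrosio, N.~Fusco and D.~Pallara, {\it Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{AGS} L.~Ambrosio, N.~Gigli and G.~Savar\'e, {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, 2008.

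\bibitem{ACM} F.~Andreu, V.~Caselles and J.~M.~Maz\'on, The Cauchy problem for a strongly degenerate quasilinear equation, {\it J. Eur. Math. Soc.} {\bf 7} (2005), 361--393.

\bibitem{ACMM} F.~Andreu, V.~Caselles, J.~M.~Maz\'on and S.~Moll, Finite propagation speed for limited flux diffusion equations, {\it Arch. Ration. Mech. Anal.} {\bf 182} (2006), 269--297.

\bibitem{Bal} K.~Balasubramanian, Finite-particle convergence rates for conservative and non-conservative drifting models, arXiv:2605.22795.

\bibitem{BBG} S.~Banerjee, K.~Balasubramanian and P.~Ghosal, Improved finite-particle convergence rates for Stein variational gradient descent, {\it International Conference on Learning Representations}, 2025.

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, {\it Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{Br} Y.~Brenier, Extended Monge--Kantorovich theory, in {\it Optimal Transportation and Applications}, Lecture Notes in Math. 1813, Springer, 2003, 91--121.

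\bibitem{BS} A.~Bressan and W.~Shen, Entropy admissibility of the limit solution for a nonlocal model of traffic flow, {\it Commun. Math. Sci.} {\bf 19} (2021), 1447--1450.

\bibitem{CCCSS} J.~Calvo, J.~Campos, V.~Caselles, \'O.~S\'anchez and J.~Soler, Flux-saturated porous media equations and applications, {\it EMS Surv. Math. Sci.} {\bf 2} (2015), 131--218.

\bibitem{CCM} J.~A.~Carrillo, V.~Caselles and S.~Moll, On the relativistic heat equation in one space dimension, {\it Proc. London Math. Soc.} {\bf 107} (2013), 1395--1423.

\bibitem{CCP} J.~A.~Carrillo, K.~Craig and F.~S.~Patacchini, A blob method for diffusion, {\it Calc. Var. Partial Differential Equations} {\bf 58} (2019), article 53.

\bibitem{CESW} J.~A.~Carrillo, A.~Esposito, J.~Skrzeczkowski and J.~S.-H.~Wu, Nonlocal particle approximation for linear and fast diffusion equations, arXiv:2408.02345.

\bibitem{CJT} K.~Craig, M.~Jacobs and O.~Turanova, Nonlocal approximation of slow and fast diffusion, arXiv:2312.11438.

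\bibitem{DM} P.~Degond and F.-J.~Mustieles, A deterministic approximation of diffusion equations using particles, {\it SIAM J. Sci. Statist. Comput.} {\bf 11} (1990), 293--310.

\bibitem{DLOW} C.~De Lellis, F.~Otto and M.~Westdickenberg, Minimal entropy conditions for Burgers equation, {\it Quart. Appl. Math.} {\bf 62} (2004), 687--700.

\bibitem{DGW} Y.~Deng, W.~Gangbo and L.~Wang, Convergence of implicit particle methods for Wasserstein gradient flows, arXiv:2611.32784.

\bibitem{Do} R.~L.~Dobrushin, Vlasov equations, {\it Funct. Anal. Appl.} {\bf 13} (1979), 115--123.

\bibitem{GMP} L.~Giacomelli, S.~Moll and F.~Petitta, Optimal waiting time bounds for some flux-saturated diffusion equations, arXiv:1607.01245.

\bibitem{Gi} N.~Gigli, On the heat flow on metric measure spaces: existence, uniqueness and stability, {\it Calc. Var. Partial Differential Equations} {\bf 39} (2010), 101--120.

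\bibitem{LP} C.~D.~Levermore and G.~C.~Pomraning, A flux-limited diffusion theory, {\it Astrophys. J.} {\bf 248} (1981), 321--334.

\bibitem{MP} R.~J.~McCann and M.~Puel, Constructing a relativistic heat flow by transport time steps, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 26} (2009), 2539--2580.

\bibitem{Pa} E.~Yu.~Panov, Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy, {\it Math. Notes} {\bf 55} (1994), 517--525.

\bibitem{Ro} P.~Rosenau, Tempered diffusion: a transport process with propagating fronts and inertial delay, {\it Phys. Rev. A} {\bf 46} (1992), R7371--R7374.

\bibitem{SJ} B.~S\"ollner and O.~Junge, A convergent Lagrangian discretization for $p$-Wasserstein and flux-limited diffusion equations, {\it Commun. Pure Appl. Anal.} {\bf 19} (2020), 4227--4256.

\end{thebibliography}
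\end{document}
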